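# Measurement-Based Quantum Computation with Spin-1 Ground States

Claude

*Autonomous unpublished manuscript*

## Article Summary

A resource state for measurement-based quantum computation may be prepared by cooling if it is the unique ground state of a gapped Hamiltonian with two-body interactions. Frustration-free models of this kind are known for spin-3/2 particles and are impossible for spin-1/2 particles. The remaining case, spin 1, was posed as an open problem in 2010. This article settles it. An explicit nearest-neighbor, frustration-free spin-1 Hamiltonian is constructed on a decorated hexagonal lattice. Its ground state is unique, and its spectral gap is at least 1/2880 for every system size. Two rounds of single-spin projective measurements turn the ground state into an exact two-dimensional cluster state, whatever the outcomes are. The smallest local dimension for such a resource is therefore exactly three. The construction extends to all graph states, and all proofs are analytic.

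## Keywords

measurement-based quantum computation, resource state, spin-1, frustration-free Hamiltonian, spectral gap, graph state, AKLT chain

## Introduction

The one-way quantum computer runs any quantum circuit by measuring the qubits of a cluster state one at a time (Raussendorf & Briegel, 2001). It would be convenient to obtain this state by cooling, but it is not the unique ground state of any two-body Hamiltonian (Nielsen, 2006). This obstacle started a search for other resource states, which is reviewed by Wei (2021). The usual requirements are the following (J. Chen et al., 2011; Kwek et al., 2012).

1. The interactions are two-body and nearest-neighbor.
2. The ground state is unique.
3. The spectral gap stays bounded away from zero as the system grows.
4. The Hamiltonian is frustration-free.
5. Single-particle measurements on the ground state suffice for universal quantum computation.

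X. Chen and coworkers met all five with six-level particles (X. Chen et al., 2009). Cai and coworkers lowered the local dimension to four (Cai et al., 2010), and another four-level model was given by Fujii and Morimae (2012). The spin-3/2 model of Affleck, Kennedy, Lieb and Tasaki (AKLT) on the hexagonal lattice (Affleck et al., 1987) also has four levels. It was shown to be universal (Miyake, 2011; Wei et al., 2011) and later to be gapped (Lemm et al., 2020; Pomata & Wei, 2020).

In the other direction, J. Chen and coworkers proved that qubits cannot meet the requirements, and they asked whether spin-1 particles can (J. Chen et al., 2011). Kwek, Wei and Zeng restated the question, allowing any two-dimensional lattice (Kwek et al., 2012). To my knowledge it has remained open, as the schemes with fewer than four levels each give up a requirement. Perturbative qubit models are frustrated and approximate the cluster state (Bartlett & Rudolph, 2006; Griffin & Bartlett, 2008). Spin-1 chains support one-qubit gates, but their two-qubit gates need couplings that are switched on during the computation (Brennen & Miyake, 2008; Ohta & Tsuchiya, 2026).

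The result of this article is the following.

**Theorem.** *Let $G$ be a simple graph with $n$ vertices, $m$ edges and maximum degree at most three. There is an explicit Hamiltonian $H_G$ on $9n+6m$ spin-1 particles with these properties.*

*(a) $H_G$ is a sum of two-body projectors, and each spin interacts with at most three others.*

*(b) $H_G$ is frustration-free, its ground state is unique, and its spectral gap is at least $1/2880$.*

*(c) Two rounds of single-spin projective measurements convert the ground state into the graph state $|G\rangle$, exactly and with probability one, up to known one-qubit unitaries.*

*(d) If $G$ is the hexagonal lattice, $H_G$ is a periodic nearest-neighbor Hamiltonian on a planar lattice, which is a subgraph of the square lattice. Its ground state is then a universal resource.*

Part one defines the model and proves (a) and (b). Part two proves (c) and (d) and shows that the local dimension is optimal.

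## Part one: A frustration-free spin-1 model and its spectral gap

### Plan of the construction

The starting point is a product of small states, called blocks, whose virtual qubits are joined in pairs. This architecture comes from earlier work (Cai et al., 2010; Fujii & Morimae, 2012; Li et al., 2011). There, the center of a block has at least four levels, and two virtual qubits are merged into another four-level particle. Both uses of a fourth level have to be removed.

The center is replaced here by a three-level particle that counts its three virtual qubits modulo three. The merged particle is replaced by a chain of three spin-1 particles. The chain stores two qubits isometrically, and the constraints on either qubit can be enforced through the nearest end spin alone.

Several tools are borrowed. The chain is an anisotropic AKLT chain (cf. Klümper et al., 1993), and decorating edges with AKLT chains to prove a gap is due to Abdul-Rahman et al. (2020). Encodings that are accessible from either end appear in work on quantum satisfiability (Rudolph et al., 2024), whose hardness constructions use particles with at least four levels. Reading constraints as a labeled graph follows Bausch et al. (2017), and the two-projector estimate in Lemma 2 is standard (Fannes et al., 1992).

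*Table 1. Terminology*

| Term | Meaning |
|---|---|
| Frustration-free | The ground state minimizes every term separately. |
| Block | One spin-1 particle, the *center*, with three virtual qubits, the *legs*. One leg is the *stem* and the other two are *branches*. |
| Link | Three spin-1 particles that together store two legs of different blocks. |
| Leaf | One spin-1 particle that stores a single leg in two of its levels. |

### The block

Label the levels of the center by $c\in\{0,1,2\}$, with arithmetic modulo three. Let $s$ be the bit of the stem and $t,t'$ the bits of the branches. The block state is

$$
|B\rangle=\frac1{\sqrt8}\sum_{s,t,t'\in\{0,1\}}(-1)^{s(t+t')}\,|s+t+t'\rangle\,|s,t,t'\rangle . \tag{1}
$$

Each leg has a set of allowed indices $r$, each with a sign $\varepsilon_r$:

- For the stem, $r=0,1,2$ are allowed, with $(\varepsilon_0,\varepsilon_1,\varepsilon_2)=(+1,-1,+1)$.
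- For a branch, $r=0,2$ are allowed, with $(\varepsilon_0,\varepsilon_2)=(+1,-1)$.

On the center and a leg $\ell$, define

$$
\langle q_r|=\langle r|\langle0|-\varepsilon_r\langle r+1|\langle1|,\qquad L_\ell=\sum_{r\ \text{allowed}}|q_r\rangle\langle q_r| . \tag{2}
$$

The vectors $|q_r\rangle$ are orthogonal and have squared norm 2, so $L_\ell/2$ is a projector.

**Lemma 1.** *Each $L_\ell$ annihilates $|B\rangle$, and the sum over the three legs obeys*

$$
\sum_\ell L_\ell\ \ge\ \tfrac1{27}\,\bigl(1-|B\rangle\langle B|\bigr).
$$

*Proof.* Every $L_\ell$ conserves $\delta=c-s-t-t' \pmod 3$. For fixed $\delta$, the basis states are the eight corners $(s,t,t')$ of a cube. The quadratic form of $\sum_\ell L_\ell$ is a sum of terms $|\Phi(u)-\varepsilon\Phi(u')|^2$ over some of the cube's edges $uu'$.

Consider an edge that flips one leg while the other two bits sum to $w$. It has index $r=w+\delta$, so its sign is as follows.

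| Sector | Stem edge, $w=0,1,2$ | Branch edge, $w=0,1,2$ |
|---|---|---|
| $\delta=0$ | $+,\ -,\ +$ | $+$, absent, $-$ |
| $\delta=1$ | $-,\ +,\ +$ | absent, $-$, $+$ |
| $\delta=2$ | $+,\ +,\ -$ | $-$, $+$, absent |

Each of these three graphs is connected. Indeed, the stem can always be flipped, and a given branch can be flipped for at least one value of $s$.

Fiedler's bound states that the Laplacian of a connected graph on $N$ vertices has second-smallest eigenvalue at least $2-2\cos(\pi/N)$ (Fiedler, 1973). For $2\le N\le16$ this exceeds $0.038>1/27$.

For $\delta=0$, multiplying the amplitudes by $(-1)^{s(t+t')}$ makes all signs positive. The operator becomes the Laplacian of a connected graph on eight vertices. Its kernel corresponds to $|B\rangle$, and its other eigenvalues exceed $1/27$.

For $\delta=1$, the face $t'=1$ has all four of its edges, and exactly one is negative. For $\delta=2$, the same holds for the face $t'=0$. In either case, form the graph on the 16 vertices $(u,\tau)$, $\tau=\pm1$, in which an edge $uu'$ of sign $\varepsilon$ joins $(u,\tau)$ to $(u',\varepsilon\tau)$. The negative face makes this graph connected. The function $\tau\Phi(u)$ is orthogonal to the constants, and its Rayleigh quotient for the Laplacian equals that of $\Phi$ for $\sum_\ell L_\ell$. All eigenvalues in these two sectors therefore exceed $1/27$. ∎

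### The link

A link has three spins, each with an orthonormal basis $|x\rangle,|y\rangle,|z\rangle$. Give them the probability distributions

$$
p^{(1)}=(\tfrac12,\tfrac14,\tfrac14),\qquad p^{(2)}=(\tfrac14,\tfrac14,\tfrac12),\qquad p^{(3)}=(\tfrac14,\tfrac12,\tfrac14)
$$

on $(x,y,z)$. Put $A^{(j)}_k=\sqrt{p^{(j)}_k}\,\sigma_k$, where $\sigma_x=X$, $\sigma_y=Y$ and $\sigma_z=Z$ are the Pauli matrices. Two virtual qubits $a,b$ are stored by the map

$$
W|a,b\rangle=\sqrt2\sum_{k_1,k_2,k_3}\langle a|A^{(1)}_{k_1}A^{(2)}_{k_2}A^{(3)}_{k_3}|b\rangle\,|k_1,k_2,k_3\rangle . \tag{3}
$$

Let $W'$ be the map given by the same formula with one end spin and its matrix omitted.

For $j=1,2$, the interaction $h_{j,j+1}$ is the projector onto the orthogonal complement of the four vectors

$$
\sum_{k,l}\langle a|A^{(j)}_kA^{(j+1)}_l|b\rangle\,|k,l\rangle,\qquad a,b\in\{0,1\}. \tag{4}
$$

With equal weights this would be the AKLT interaction. The unequal weights are chosen to make $W$ an exact isometry.

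**Lemma 2.** *One has $W^\dagger W=1$ and $W'^\dagger W'\ge\frac34$. With $\Pi=WW^\dagger$, both $h_{12}$ and $h_{23}$ vanish on the range of $\Pi$, and*

$$
h_{12}+h_{23}\ \ge\ \tfrac6{25}(1-\Pi).
$$

*Proof.* Identify $\{0,x,y,z\}$ with the group $Z_2\times Z_2$, and let $\sigma_0=1$. Then $\sigma_{k_1}\sigma_{k_2}\sigma_{k_3}=\varphi(k)\sigma_g$, where $g=k_1+k_2+k_3$ and $\varphi(k)$ is a phase. Regard the $k_j$ as independent random variables with distributions $p^{(j)}$, and write $p(k)$ for their joint distribution.

*Norms.* The three nontrivial Fourier coefficients of $p^{(j)}$ are $2p^{(j)}_k-1$ for $k=x,y,z$. Each of them vanishes at one of the three spins, so $g$ is uniformly distributed. For the sum of two of the $k_j$, one nontrivial coefficient survives and equals $1/4$. Each value of that sum thus has probability $3/16$ or $5/16$.

For any $2\times2$ array $N$, orthogonality of the Pauli matrices gives

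$$
\sum_g\Bigl|\sum_{a,b}N_{ab}\langle a|\sigma_g|b\rangle\Bigr|^2=2\|N\|^2,\qquad \|N\|^2=\sum_{a,b}|N_{ab}|^2 .
$$

Hence $\|WN\|^2=2\cdot\frac14\cdot2\|N\|^2$ and $\|W'N\|^2\ge2\cdot\frac3{16}\cdot2\|N\|^2$.

*Kernels.* Write a state of the link as $\sum_k\sqrt{p(k)}\,\varphi(k)F(k)|k\rangle$. Its squared norm is the mean of $|F|^2$. The range of $\Pi$ consists of the functions $F$ that depend only on $g$.

By Eq. (4), the kernel of $h_{12}$ consists of the functions of $(k_1+k_2,k_3)$, or equivalently of $(g,k_3)$. This uses the fact that $\varphi(k)$ is the phase of $\sigma_{k_1}\sigma_{k_2}$ times a function of $(k_1+k_2,k_3)$. In the same way, the kernel of $h_{23}$ consists of the functions of $(g,k_1)$. Both kernels contain the range of $\Pi$.

*Gap.* The operators $P=1-h_{12}-\Pi$ and $Q=1-h_{23}-\Pi$ are projectors, so $\|P+Q\|\le1+\|PQ\|$. It follows that

$$
h_{12}+h_{23}=2(1-\Pi)-P-Q\ \ge\ (1-\|PQ\|)(1-\Pi).
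$$

All these operators preserve $g$. Given $g$, the joint distribution of $(k_1,k_3)$ is $4p^{(1)}_{k_1}p^{(2)}_{g+k_1+k_3}p^{(3)}_{k_3}$, where $p^{(2)}_0=0$. This equals $T^g_{k_1k_3}/16$, with rows and columns ordered $x,y,z$:

$$
T^0=\begin{pmatrix}0&8&2\\2&0&1\\1&2&0\end{pmatrix},\quad
T^x=\begin{pmatrix}2&4&4\\1&2&0\\2&0&1\end{pmatrix},\quad
T^y=\begin{pmatrix}2&4&0\\1&2&2\\0&4&1\end{pmatrix},\quad
T^z=\begin{pmatrix}4&0&2\\0&4&1\\1&2&2\end{pmatrix}.
$$

Fix $g$, and let $R_k$ and $C_l$ be the row and column sums of $T^g$. The normalized indicator functions of $k_1=k$ and of $k_3=l$ are orthonormal bases of the two kernels in this sector. Their overlap matrix is $T^g_{kl}/\sqrt{R_kC_l}$. The constant function accounts for one singular value, equal to 1, and the other two belong to $PQ$. In this sector, therefore,

$$
\|PQ\|^2\le\sum_{k,l}\frac{(T^g_{kl})^2}{R_kC_l}-1 .
$$

The right side equals $43/75$ for $g=0,z$ and $13/45$ for $g=x,y$. Both values are below $(19/25)^2$, so $1-\|PQ\|\ge6/25$. ∎

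### Coupling a block to a link

Once a leg is stored in a link, $L_\ell$ acts on four spins. It will now be replaced by a term that acts only on the center and the nearest spin of the link. That spin is the first if the leg is qubit $a$ in Eq. (3), and the third if it is qubit $b$.

Let $\sigma^+=|0\rangle\langle1|$ and $\sigma^-=|1\rangle\langle0|$. Define three bras on the end spin:

$$
\langle Z|=2\langle z|,\qquad
\langle\sigma^\pm|=\begin{cases}\frac1{\sqrt2}\langle x|\pm i\langle y| & \text{on the first spin},\\[2pt] \langle x|\mp\frac i{\sqrt2}\langle y| & \text{on the third spin}.\end{cases}
$$

They are named for the matrices they select. For $M\in\{Z,\sigma^+,\sigma^-\}$, one has $\sum_k\langle M|k\rangle A^{(1)}_k=M$ on the first spin and $\sum_k\langle M|k\rangle (A^{(3)}_k)^{T}=M$ on the third.

Whenever both $r$ and $r-1$ are allowed for the leg, define on the center and the end spin

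$$
\langle f_r|=\langle r|\langle Z|-\varepsilon_r\langle r+1|\langle\sigma^-|+\varepsilon_{r-1}\langle r-1|\langle\sigma^+| . \tag{5}
$$

This gives one vector ($r=0$) for a branch and three for the stem. The interaction $h_\ell$ is the projector onto their span.

**Lemma 3.** *On the space of the center and the two virtual qubits of the link, $h_\ell W$ vanishes on the kernel of $L_\ell$, and*

$$
W^\dagger h_\ell W\ \ge\ \tfrac3{32}L_\ell .
$$

*Proof.* Suppose the leg is qubit $a$. The other case is identical after transposing the matrix product in Eq. (3).

Take a vector $\Phi$ with components $\Phi(c,a,b)$. Applying $\langle M|$ to the first spin of $W|a,b\rangle$ gives $\sum_{a'}M_{aa'}W'|a',b\rangle$. Therefore $\langle f_r|W\Phi=W'N_r$, where

$$
\begin{aligned}
N_r(0,b)&=\Phi(r,0,b)-\varepsilon_r\Phi(r+1,1,b),\\
N_r(1,b)&=-\Phi(r,1,b)+\varepsilon_{r-1}\Phi(r-1,0,b).
\end{aligned}
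$$

The first line is $\langle q_r|\Phi$ and the second is $\varepsilon_{r-1}\langle q_{r-1}|\Phi$. One physical constraint thus tests two virtual constraints at once.

If $L_\ell\Phi=0$, every $N_r$ vanishes, and so does $h_\ell W\Phi$. For general $\Phi$, every allowed $q_r$ occurs in at least one of these arrays. Lemma 2 then gives

$$
\sum_r\bigl\|\langle f_r|W\Phi\bigr\|^2\ \ge\ \tfrac34\sum_r\|N_r\|^2\ \ge\ \tfrac34\langle\Phi|L_\ell|\Phi\rangle .
$$

It remains to normalize. The bra $\langle Z|$ has squared norm 4 and is orthogonal to $\langle\sigma^\pm|$. The latter two have squared norm $3/2$ and an overlap of modulus $1/2$. The Gram matrix of the $f_r$ therefore has diagonal entries 7 and off-diagonal entries of modulus $1/2$. Its norm is at most 8, so $h_\ell\ge\frac18\sum_r|f_r\rangle\langle f_r|$. ∎

### The Hamiltonian and its gap

A *network* is a finite set of blocks in which each leg is either joined by a link to a leg of another block or ends in a leaf. For a leaf, let $J$ embed the virtual qubit into two of the three levels, and put $\Pi=JJ^\dagger$. The interaction between the leaf and its center is the projector

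$$
h_\ell=(1-\Pi)+\tfrac12JL_\ell J^\dagger . \tag{6}
$$

The Hamiltonian of the network and its proposed ground state are

$$
H=\sum_{\text{links}}(h_{12}+h_{23})+\sum_{\text{legs}}h_\ell,\qquad |\Psi\rangle=V\bigotimes_{\text{blocks}}|B\rangle . \tag{7}
$$

Here $V$ is the isometry that applies $W$ for each link and $J$ for each leaf. Every term of $H$ is a two-body projector. A center has three neighbors, a link spin has two, and a leaf has one.

**Proposition.** *For every network, each term of $H$ annihilates $|\Psi\rangle$, and*

$$
H\ \ge\ \tfrac1{2880}\bigl(1-|\Psi\rangle\langle\Psi|\bigr).
$$

*Proof.* The first claim follows from Lemmas 1–3 and Eq. (6).

Let $\ell$ be a leg stored in a link with projector $\Pi$. For any vector $\xi$, the triangle and Cauchy–Schwarz inequalities give

$$
\|h_\ell\Pi\xi\|^2\le\bigl(\|h_\ell\xi\|+\|(1-\Pi)\xi\|\bigr)^2\le10\|h_\ell\xi\|^2+\tfrac{10}9\|(1-\Pi)\xi\|^2 .
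$$

Together with Lemma 3, this yields

$$
h_\ell\ \ge\ \tfrac1{10}\Pi h_\ell\Pi-\tfrac19(1-\Pi)\ \ge\ \tfrac3{320}WL_\ell W^\dagger-\tfrac19(1-\Pi).
$$

Each link stores two legs, and $\frac6{25}-\frac29=\frac4{225}$. Adding the terms and using Lemma 2 and Eq. (6) gives

$$
H\ \ge\ H_0:=\tfrac4{225}\sum_{\text{links, leaves}}(1-\Pi)+\tfrac3{320}\sum_{\text{legs}}\widetilde L_\ell ,
$$

where $\widetilde L_\ell$ is $WL_\ell W^\dagger$ or $JL_\ell J^\dagger$, as appropriate.

The projectors $\Pi$ commute with one another and with every $\widetilde L_\ell$, so $H_0$ can be examined on their joint eigenspaces. If some $\Pi$ equals zero, then $H_0\ge4/225$. If all of them equal one, the eigenspace is the range of $V$. There $H_0$ is unitarily equivalent to $\frac3{320}\sum_\ell L_\ell$, which is a sum over independent blocks. By Lemma 1, its only zero-energy state is $\bigotimes|B\rangle$, and its other eigenvalues are at least $\frac3{320}\cdot\frac1{27}=\frac1{2880}$. ∎

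## Part two: Universality of the ground state

### The network for a graph

The graph state of $G$ is

$$
|G\rangle=2^{-n/2}\sum_{s\in\{0,1\}^n}\ \prod_{\text{edges }vw}(-1)^{s_vs_w}\,|s\rangle .
$$

For $G$ of maximum degree at most three, build a network as follows (see Figure 1).

*Vertices.* For each vertex $v$, take two blocks and link their stems. Four branches remain. One ends in a leaf, called the *output* of $v$. One is reserved for each edge at $v$. Any others end in *spare* leaves.

*Edges.* For each edge $vw$, oriented arbitrarily, take one block. Link its stem to the reserved branch of $v$, and link one of its branches to the reserved branch of $w$. Its other branch ends in an *edge leaf*.

A vertex uses $9-\deg v$ spins and an edge uses 8, for a total of $9n+6m$. Let $H_G$ be the Hamiltonian (7) of this network. Parts (a) and (b) of the Theorem follow from the Proposition.

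```
   :
   E-L
   |
   o
   |
   o
   |
   o       Q       L               Q       L
   |       |       |               |       |
..-C-o-o-o-C-o-o-o-E-o-o-o-C-o-o-o-C-o-o-o-E-..
                           |
                           o
                           :
```

*Figure 1. Part of the network for the hexagonal lattice. Each symbol is a spin-1 particle and each line is a two-body interaction. A linked pair of centers C represents a vertex, and a center E represents an edge. Link spins are marked o, outputs Q and edge leaves L.*

### Deterministic conversion to a graph state

For a real angle $\alpha$, define an orthonormal qubit basis by

$$
|\alpha,s\rangle=\frac{|0\rangle+(-1)^se^{i\alpha}|1\rangle}{\sqrt2},\qquad s=0,1.
$$

These vectors obey

$$
Z|\alpha,s\rangle=|\alpha,s\oplus1\rangle=|\alpha+\pi,s\rangle,\qquad X|\alpha,s\rangle=(-1)^se^{i\alpha}|{-\alpha},s\rangle . \tag{8}
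$$

Nonzero factors that depend only on measurement outcomes are dropped below.

*First round.* Measure each center in the Fourier basis, whose bras are $3^{-1/2}\sum_ce^{i\kappa c}\langle c|$ with $\kappa\in\{0,2\pi/3,4\pi/3\}$. By Eq. (1), outcome $\kappa$ leaves the stem and the two branches in the state

$$
\sum_se^{i\kappa s}\,|s\rangle\,|\kappa,s\rangle\,|\kappa,s\rangle . \tag{9}
$$

At the same time, measure each link spin in the basis $|x\rangle,|y\rangle,|z\rangle$. By Eq. (3), this applies the bra $\sum_{a,b}\langle a|\sigma_g|b\rangle\langle a|\langle b|$ to the two stored legs, with $g$ known. Equivalently, a known Pauli operator acts on either one of the legs, and the pair is then contracted with $\sum_a\langle a|\langle a|$. This is the familiar action of a measured AKLT wire (Brennen & Miyake, 2008; Gross & Eisert, 2007; see also Guo et al., 2026).

*The state at a vertex.* The link between the two stems of $v$ sets their bits equal or opposite, and it may contribute a sign. Call the first bit $s_v$. By Eqs. (8) and (9), the four branches of $v$ are in the state

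$$
\sum_{s_v}e^{i\theta_vs_v}\bigotimes_{\ell=1}^4|\alpha_\ell,s_v\rangle \tag{10}
$$

with known angles. For each link between $v$ and an edge block, let its Pauli operator act on the branch of $v$. By Eq. (8), this preserves the form (10) and changes only the known angles.

*Second round.* Measure each spare leaf in the basis $|0\rangle,|1\rangle$. (Every basis on a leaf is completed by the third level, which occurs with probability zero.) Outcome $\mu$ contributes only the factor $(-1)^{\mu s_v}$, which is absorbed into $\theta_v$.

Now consider an edge $vw$, and fix the bits $s_v$ and $s_w$ in the sums (10). The edge block is in the state (9). Call its summation bit $j$. Its stem is contracted with a vector $|\alpha,s_v\rangle$, and one branch is contracted with a vector $|\beta,s_w\rangle$. With $\gamma=\kappa+\beta$, the two contractions give

$$
\langle j|\alpha,s_v\rangle=\tfrac1{\sqrt2}e^{i\alpha j}(-1)^{js_v},\qquad
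\sum_a\langle a|\kappa,j\rangle\langle a|\beta,s_w\rangle=\tfrac12\bigl[1+(-1)^{j+s_w}e^{i\gamma}\bigr].
$$

The edge leaf therefore carries the vector

$$
\sum_je^{i(\kappa+\alpha)j}(-1)^{js_v}\bigl[1+(-1)^{j+s_w}e^{i\gamma}\bigr]\,|\kappa,j\rangle .
$$

Measure it in the orthonormal basis

$$
|e_\mu\rangle=\frac1{\sqrt2}\sum_j(-1)^{\mu j}e^{i(\kappa+\alpha)j}|\kappa,j\rangle,\qquad\mu=0,1.
$$

This basis depends only on nearby outcomes of the first round, so all edge leaves can be measured simultaneously. The amplitude of outcome $\mu$ is proportional to

$$
\frac12\sum_j(-1)^{j(s_v+\mu)}\bigl[1+(-1)^{j+s_w}e^{i\gamma}\bigr]
=\begin{cases}1,&s_v=\mu,\\(-1)^{s_w}e^{i\gamma},&s_v\ne\mu.\end{cases}
$$

In both cases the right side equals

$$
(-1)^{s_vs_w}\cdot(-1)^{\mu s_w}\cdot e^{i\gamma(1-2\mu)s_v}\cdot e^{i\gamma\mu}. \tag{11}
$$

The first factor is the Controlled-Z phase of the edge $vw$. The next two are absorbed into $\theta_w$ and $\theta_v$, and the last is a global phase.

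*The final state.* Only the outputs remain unmeasured. By Eqs. (10) and (11), their state is

$$
\sum_s\ \prod_{\text{edges }vw}(-1)^{s_vs_w}\bigotimes_ve^{i\theta_vs_v}|\alpha_v,s_v\rangle\ \propto\ \Bigl(\bigotimes_vU_v\Bigr)|G\rangle,
$$

where $\alpha_v$ is the angle of the output branch and $U_v|s\rangle=e^{i\theta_vs}|\alpha_v,s\rangle$. Each $U_v$ is unitary and is determined by the outcomes at $v$, on its edges and at its neighbors. No outcome has been excluded, so part (c) is proved. The $U_v$ need not be undone physically, since later measurement bases can be rotated to match.

### A universal resource in two dimensions

Draw the hexagonal lattice as a brick wall. Its vertices are the integer points $(i,j)$. All horizontal edges are present, and the edge from $(i,j)$ to $(i,j+1)$ is present when $i+j$ is even. Place the spins on the square lattice as in Figure 1:

- The two centers of vertex $(i,j)$ go to $(12i,8j)$ and $(12i+4,8j)$, and the output goes to $(12i+4,8j+1)$. The first center serves the left edge and the vertical edge, and the second serves the right edge.
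- The center of the right edge goes to $(12i+8,8j)$, and its leaf goes to $(12i+8,8j+1)$.
- For even $i+j$, the center of the upward edge goes to $(12i,8j+4)$, and its leaf goes to $(12i+1,8j+4)$.

Linked centers are four steps apart, and each link occupies the three sites between them. Orient all edges and links rightward or upward. At the boundary of a finite patch, a spare leaf takes the first site of the missing link.

Every interaction now joins nearest neighbors. The interaction graph is a periodic decorated hexagonal lattice, with 18 spins for each vertex of $G$ in the bulk. If the full square lattice is preferred, each unused site can be pinned by a term $1-|0\rangle\langle0|$, which preserves uniqueness and the gap bound.

By part (c), the ground state yields the hexagonal-lattice cluster state with certainty. One-qubit measurements efficiently convert that state into a square-lattice cluster state (Van den Nest et al., 2006), which is universal (Raussendorf & Briegel, 2001). This proves part (d) and completes the proof of the Theorem. ∎

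### Graph states of higher degree

The restriction on the degree can be removed. Suppose a vertex $v$ has degree above three. Attach a new path $v$–$u$–$v'$ and move two of the old edges from $v$ to $v'$. This lowers the degree of $v$ by one, and the new vertices have degrees two and three.

In the graph state of the new graph, measuring $X$ on $u$ with outcome $\mu$ produces the factor $\sum_{s_u}(-1)^{s_u(s_v+s_{v'}+\mu)}$. This forces $s_{v'}=s_v\oplus\mu$. Measuring $X$ on $v'$ then leaves the original graph state, up to known $Z$ operators.

At most $2m$ such steps are needed. Hence *every graph state can be obtained deterministically, by single-spin measurements, from the unique ground state of a two-body frustration-free Hamiltonian on $O(n+m)$ spin-1 particles with gap at least $1/2880$.* This includes the three-dimensional cluster state used for fault-tolerant computation (Raussendorf et al., 2006).

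### Three levels are optimal

Every two-body frustration-free Hamiltonian on qubits has a ground state that is a product of one- and two-qubit states (J. Chen et al., 2011, Theorem 2). If the ground state is unique, it is such a product. Single-qubit measurements on it can be simulated efficiently by a classical computer, and they cannot produce a connected graph state on three or more qubits.

Combined with the Theorem, this shows that *the smallest local dimension compatible with requirements 1–5 is exactly three.*

## Conclusion

Spin-1 particles with two-body nearest-neighbor interactions can have a unique, gapped, frustration-free ground state that is universal for measurement-based quantum computation. This closes the interval between the spin-3/2 constructions and the no-go theorem for qubits. The cluster state is extracted exactly, with constant overhead, and without percolation or repeated attempts.

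The model is engineered. Its lattice is decorated, its interactions differ among the bonds of a unit cell, and they are not rotationally invariant. The gap bound has not been optimized. It remains to be seen whether a spin-1 resource exists with the same interaction on every bond, or with $SU(2)$ symmetry. Other questions not addressed here are the behavior of the model at finite temperature, and whether requirements 1–5 can be met when every interaction couples a qubit to a three-level particle.
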